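\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cl}{\operatorname{cl}}

\title{Optimal Online Matroid Double Auctions\\ with Strong Budget-Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a matroid double auction, strategic sellers own identical items and the buyers who receive them must be independent in a matroid. Braun and Kesselheim gave two truthful mechanisms for this problem. One is strongly budget-balanced, chooses the trading order, and obtains $1/3$ of the optimal welfare. The other obtains $1/2$ under adversarial online arrival, but keeps part of the buyers' payments. They asked whether strong budget-balance, the ratio $1/2$ and online arrival can be had at once.

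We show that they can, and no online mechanism has a better ratio. Our mechanism is deterministic, makes at most one offer to each agent, and passes every payment in full from a buyer to a seller. The buyers may be ordered by an adversary who sees all values, the sellers' values may be correlated, and the sellers may be subject to a second matroid constraint. With randomization, we obtain the ratio $1/2$ without any prior on the sellers' values or order, and the ratio $1/2-\epsilon$ in polynomial time against an adaptive adversary.
\end{abstract}

\section{Introduction}

An auctioneer who owns the goods can use prices freely to ration them, since the revenue need not go to anyone in particular. Posted prices then recover half of the optimal welfare under any matroid constraint, even if the buyers arrive online in an adversarial order \cite{KW}. In a two-sided market the goods belong to sellers with private values. A price now has two jobs: it selects the buyer, and it selects the seller.

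We ask for mechanisms that are \emph{individually rational} (IR), \emph{dominant-strategy incentive compatible} (DSIC) and budget-balanced. Under \emph{weak} budget-balance, a buyer may pay more than the seller receives, so the two jobs can be given to two different prices. \emph{Strong} budget-balance forbids this. Under either notion the optimal welfare is out of reach \cite{MS}, and the question is which fraction of it can be guaranteed.

For \emph{matroid double auctions}, Braun and Kesselheim \cite{BK} obtain $1/3$ with strong budget-balance if the mechanism chooses the order of trades, and $1/2$ with weak budget-balance if the agents arrive online. The first open problem of their paper is to achieve $1/2$ with strong budget-balance, if possible online. We solve this problem.

\subsection{A Single Trade via Balanced Prices}

The main idea is visible when at most one trade is allowed. Offer a price $p$ to the sellers in turn until one agrees, and then offer her item to the buyers at the same price. Let $\pi$ be the probability that some seller agrees. Let $c$ be the expected value of that seller, counted as zero if there is none, and let $\sigma=\sum_i\E[(v_i-p)^+]$, where $i$ ranges over the buyers. The usual balanced price solves $p=\sigma$. We instead solve
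\[ p=\sigma+c . \]

If some buyer is willing to pay $p$, the sellers gain $\pi p-c$ in expectation. The buyers' expected surplus is at least $\pi\sigma\geq \pi p-c$ times the probability that no buyer is willing. Writing $v(S)$ for the sellers' total value, we get
\[ \ALG\geq \E[v(S)]+\pi p-c, \qquad\text{while}\qquad \OPT\leq \E[v(S)]+\sigma+\pi p . \]
Hence $2\ALG-\OPT\geq \E[v(S)]-c-(1-\pi)p$. This is nonnegative, because a seller who declines has value above $p$.

\subsection{Our Results}

All our mechanisms are DSIC, IR and strongly budget-balanced in the direct-trade sense of \cite{CGKLRT}: in each trade the seller receives exactly what the buyer pays. They allow a matroid constraint on each side of the market.

Our main result, Theorem~\ref{thm:main}, is a deterministic $1/2$-competitive mechanism. Every buyer's price is fixed in advance. The buyers may be ordered by an \emph{almighty} adversary, who knows all realized values. The sellers' values and order may follow any known joint distribution.

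We then remove all prior information about the sellers. Theorem~\ref{thm:free} gives an explicit randomized mechanism that is $1/2$-competitive for \emph{every} sequence of sellers, when the buyers are ordered by the adaptive adversary of \cite{BK}. For finite supports it runs in polynomial time at a loss of $\epsilon$. Theorem~\ref{thm:both} shows, non-constructively, that the guarantee for every sequence of sellers is attainable against the almighty adversary too. The ratio $1/2$ is optimal in all three theorems.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & \textbf{Budget-Bal.} & \textbf{Approx.} & \textbf{Buyers' Order} & \textbf{Seller Prior} & \textbf{Determ.}\\
\hline
\cite{BK} & Strong & $1/3$ & Set by mechanism & Product & Yes\\
\cite{BK} & Weak & $1/2$ & Adaptive adv. & Product & Yes\\
\hline
Theorem~\ref{thm:main} & Strong & $1/2$ & Almighty adv. & Correlated & Yes\\
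Theorem~\ref{thm:free} & Strong & $1/2$ & Adaptive adv. & None & No\\
Theorem~\ref{thm:both} & Strong & $1/2$ & Almighty adv. & None & No\\
\hline
\end{tabular}
\caption{Guarantees for matroid double auctions. In Theorem~\ref{thm:main} the prior also describes the order in which the sellers are asked.}
\end{table}

\subsection{Our Techniques}

We split the buyers' matroid into a chain of minors and give each minor one price, as in the one-sided algorithms of Kalantarzadeh and Pashkovich \cite{KP} and of Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM}. From \cite{ABHM} we also take the argument that a buyer who is not spanned by the other willing buyers is served in every order.

The new ingredients concern the supply. Each unit of rank becomes a \emph{slot}, and we recruit sellers for the slots from the most expensive one downwards. If a slot stays empty, some seller has declined at least its price, and her value pays for the loss. If a slot is filled, its seller may be far from the cheapest one. We pay for this by building her expected value into the price. That expectation depends on the prices, and not continuously, but it jumps only upwards as the price rises. This suffices to find exactly balanced prices.

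Without a prior on the sellers, the prices must work for all seller values at once. We choose them by balancing both the buyers' surplus and their probability of accepting. We then ration the buyers at random.

\subsection{Paper Organization}

Section~\ref{sec:prelim} describes the model. Section~\ref{sec:main} contains the deterministic mechanism with its complete analysis. Section~\ref{sec:free} treats unknown sellers; three proofs from that section are given in Appendices~\ref{app:policy}--\ref{app:both}. Section~\ref{sec:concl} lists open problems.

\subsection{Related Work}

The first strongly budget-balanced constant approximation for matroid double auctions, with ratio $1/16$, is due to Colini-Baldeschi et al.\ \cite{CKLT}. D\"utting et al.\ \cite{DFLLR} reduce the problem to its one-sided version using one sample per seller. Both approaches allow online buyers, and both have ratios below the $1/3$ of \cite{BK}, which is the work closest to ours. Constraints on both sides of a double auction are studied in \cite{DRT}.

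Bilateral trade with a prior for only one of the two agents is considered in \cite{BD}. With both priors, the exact guarantee of a fixed price is now known to be $0.738\ldots$, by work of Jiang, Gao and Cai and of Lin et al.\ \cite{LSD}. Half of the optimal gains from trade can be obtained in general matching markets \cite{BLWZ,LQW}, by mechanisms that are offline and Bayesian incentive compatible.

Prophet inequalities with a single threshold go back to Samuel-Cahn \cite{SC}, and the matroid case to Kleinberg and Weinberg \cite{KW}. Chains of minors and the almighty adversary appear in the contention resolution schemes of Feldman, Svensson and Zenklusen \cite{FSZ}. Our random rationing uses duality in the way Lee and Singla \cite{LS} do to derive such schemes from prophet inequalities.

\section{Preliminaries}\label{sec:prelim}

There is a finite set $B$ of unit-demand buyers and a finite set $S$ of sellers. Each seller owns one item, and the items are identical. Agent $i$ has a private value $v_i\geq0$ with finite mean. For any vector $x$ we write $x(T)=\sum_{i\in T}x_i$.

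We are given matroids $\M_B$ on $B$ and $\M_S$ on $S$. An outcome consists of independent sets $I\subseteq B$ and $J\subseteq S$ of trading agents with $|I|=|J|$. Its \emph{gain} is $v(I)-v(J)$, and its \emph{welfare} is $v(S)$ plus the gain. The model of \cite{BK} is the case in which every set of sellers is independent.

Let $K$ be the smaller of the two ranks; we assume $K\geq1$. Let $\M$ be $\M_B$ truncated to rank $K$. Replacing $\M_B$ by $\M$ and deleting its loops does not change the outcomes, so we take $\M$ to be loopless. We write $r$ for rank, $\cl$ for closure, $/$ for contraction and $|$ for restriction.

A \emph{decomposition} of a matroid $\mathcal N$ is an ordered partition $E_1,\dots,E_m$ of its ground set, together with the minors $(\mathcal N/E_{<a})|E_a$, where $E_{<a}=E_1\cup\dots\cup E_{a-1}$. The ranks of these minors add up to the rank of $\mathcal N$. A union of independent sets, one from each minor, is independent in $\mathcal N$.

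\subsection*{Arrival of agents}

As in \cite{BK}, the sellers come first and stay. The buyers then arrive one at a time, and each must be served or turned away at once. The \emph{supply sequence} $\omega$ consists of the sellers' order and their values. The buyers' values have known distributions and are independent of each other and of $\omega$. We write $\OPT(\omega)$ for the expectation, over the buyers' values, of the maximum welfare.

An \emph{adaptive} adversary picks the next buyer knowing $\omega$, the mechanism's coins, and the values of the buyers who have already come. An \emph{almighty} adversary knows the values of the remaining buyers as well. A mechanism is \emph{$\alpha$-competitive} if its expected welfare is at least $\alpha\,\E[\OPT(\omega)]$ against every adversary of the stated kind.

\subsection*{Mechanisms and their properties}

Utilities are quasi-linear. A mechanism is DSIC if truthful behavior is optimal for each agent whatever the others do. It is IR if a truthful agent is never worse off than by staying out. It is \emph{direct-trade strongly budget-balanced} (DSBB) if its outcome consists of disjoint buyer--seller trades, each seller receives exactly her buyer's payment, and there are no other payments \cite{CGKLRT}. Our randomized mechanisms have these properties for every outcome of their coins. An agent whose value equals her price is indifferent, and the mechanism specifies how the tie is broken.

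\section{Matroid Double Auctions with Strong Budget-Balance and Online Arrival}\label{sec:main}

In this section the distribution of $\omega$ is known but otherwise arbitrary. For example, the sellers may be asked in any fixed order and have correlated values.

\subsection*{The Mechanism}

A \emph{price plan} consists of a decomposition of $\M$ into \emph{blocks} $B_1,\dots,B_m$, whose minors $\M_b$ have ranks $k_b\geq1$, and of prices $p_1\geq\dots\geq p_m\geq0$. There are $K$ \emph{slots}. The first $k_1$ belong to block $1$, the next $k_2$ to block $2$, and so on. Slot $\ell$ carries the price $q_\ell$ of its block, so $q_1\geq\dots\geq q_K$.

\begin{algorithm}[h]
\DontPrintSemicolon
$J\leftarrow\emptyset$; \quad $A_b\leftarrow\emptyset$ for every block $b$\;
\For{each arriving seller $j$}{
 \If{$|J|<K$ and $J\cup\{j\}$ is independent in $\M_S$}{
  offer $j$ the price $q_{|J|+1}$, to be paid if her item is sold\;
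  \lIf{$v_j\leq q_{|J|+1}$}{put $j$ in slot $|J|+1$ and add her to $J$}
 }
}
let $f_b$ be the number of filled slots of block $b$\;
\For{each arriving buyer $i$, say $i\in B_b$}{
 \If{$|A_b|<f_b$ and $A_b\cup\{i\}$ is independent in $\M_b$}{
  offer $i$ the price $p_b$\;
  \If{$v_i\geq p_b$}{add $i$ to $A_b$; she buys the first unsold item in the slots of block $b$ and pays $p_b$ to its seller\;}
 }
}
all unsold items stay with their sellers\;
\caption{Posted prices with slots}\label{alg:main}
\end{algorithm}

The outcome of Algorithm~\ref{alg:main} is feasible, because the blocks form a decomposition and only sellers in $J$ trade.

When a block $b$ is fixed, we drop the index from $p_b$, $k_b$ and $f_b$, and take rank and closure in $\M_b$. The sellers in its slots have values $z_1,\dots,z_f\leq p$, with sum $Z_b$. These quantities are determined by $\omega$. We put
\[ s_i(p)=\E[(v_i-p)^+],\qquad s_i=s_i(p_b)\ \text{ for } i\in B_b,\qquad \sigma_b=s(B_b). \]

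\subsection*{The Pricing}

For the $\ell$-th slot of a block, let $\pi_\ell=\Pr[f\geq\ell]$ and $c_\ell=\E[z_\ell\one_{f\geq\ell}]$. Note that $c_\ell\leq p$. A price plan is \emph{balanced} if every block satisfies
\begin{equation}\label{eq:bal}
 s(T)\leq\sum_{\ell=1}^{r(T)}(p-c_\ell)\quad\text{for all }T\subseteq B_b,\quad\text{with equality for }T=B_b .
\end{equation}
With all $c_\ell=0$ this is the balance condition of \cite{ABHM}.

\begin{lemma}\label{lem:exist}
A balanced price plan exists.
\end{lemma}

\begin{proof}
We construct the blocks in order. Suppose that blocks $1,\dots,b-1$ and their prices are fixed, and that $\R=\M/B_{<b}$ is nonempty and loopless. Give all remaining slots a tentative price $p$ and run the sellers' phase. For $d$ at most the rank of $\R$, let $C_d(p)$ be the expected total value of the sellers placed in the first $d$ remaining slots. This quantity is not affected by the prices of any later slots.

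We claim that $C_d$ is nondecreasing and right-continuous. Fix $\omega$. If the slots of the earlier blocks are not all filled, then $\omega$ contributes zero for every $p$. Otherwise they are filled by a set $J_0$, at a time that does not depend on $p$. The next $d$ slots then receive the set $A$ that the greedy algorithm selects from the later sellers of value at most $p$, in the matroid $\M_S/J_0$ truncated to rank $d$. Let $A'$ be the corresponding set for a price $p'>p$. Then $|A'|\geq|A|$. Greedy selects a candidate exactly if the earlier candidates do not span it, so every member of $A'$ of value at most $p$ lies in $A$. Thus all values in $A'\setminus A$ exceed $p$, all values in $A\setminus A'$ are at most $p$, and $|A'\setminus A|\geq|A\setminus A'|$. Hence $v(A')\geq v(A)$. Moreover, $A'=A$ if $p'$ is close enough to $p$. Since $v(A)\leq v(S)$, dominated convergence proves the claim.

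For nonempty $T\subseteq B\setminus B_{<b}$, define
\[ \Delta_b(T,p)=\sum_{i\in T}s_i(p)+C_{r_\R(T)}(p)-p\,r_\R(T),\qquad H(p)=\max_T\Delta_b(T,p). \]
The functions $s_i$ are continuous, nonnegative and bounded, and $0\leq C_d\leq\E[v(S)]$. So $H$ is upper semicontinuous and right-continuous, with $H(0)\geq0$. Since $\R$ is loopless, $H(p)\to-\infty$ as $p\to\infty$. Therefore there is a largest $p\leq p_{b-1}$ with $H(p)\geq0$, where $p_0=\infty$. We take it as $p_b$.

We claim that $H(p_b)=0$. If $p_b<p_{b-1}$, this follows from right-continuity. If $p_b=p_{b-1}$, then ranks and slot values add up across the two steps, and the previous step gives
\[ \Delta_b(T,p_b)=\Delta_{b-1}(B_{b-1}\cup T,p_{b-1})-\Delta_{b-1}(B_{b-1},p_{b-1})\leq0 \]
for every $T$.

Let $B_b$ be an inclusion-maximal nonempty set with $\Delta_b(B_b,p_b)=0$. Then \eqref{eq:bal} holds for block $b$. Passing to the closure of a set does not decrease $\Delta_b$, so $B_b$ is a flat of $\R$. Hence $\R/B_b$ is loopless, and we can continue until no buyer is left.
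\end{proof}

\subsection*{Properties of Our Mechanism}

\begin{theorem}\label{thm:main}
With a balanced price plan, Algorithm~\ref{alg:main} is deterministic, DSBB, DSIC and IR. It is $\frac12$-competitive against the almighty adversary.
\end{theorem}

The following three lemmas hold for every price plan.

\begin{lemma}\label{lem:ic}
Algorithm~\ref{alg:main} is DSBB, DSIC and IR.
\end{lemma}

\begin{proof}
Every trade takes place at the price that both parties accepted, and no other money moves. Each agent gets at most one offer, which she cannot influence, and only her answer is used. If she declines, she keeps her initial position. If she accepts, she either trades at the offered price or keeps her initial position. So it is dominant to accept exactly when the trade is not a loss, and doing so never hurts.
\end{proof}

The next lemma splits the benchmark into a target for each block.

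\begin{lemma}\label{lem:opt}
Let $\Lambda_b=\sigma_b+(2f_b-k_b)p_b-Z_b$. For every supply sequence $\omega$,
\[ \tfrac12\OPT(\omega)\leq v(S)+\tfrac12\sum_b\Lambda_b . \]
\end{lemma}

\begin{proof}
Let $J$ be the final set of recruited sellers and $h=|J|$. If $h<K$, every seller outside the closure of $J$ in $\M_S$ received an offer of at least $q_{h+1}$ and declined it. An independent set $J'$ of $t$ sellers contains at least $t-h$ such sellers. Hence, for $h<t\leq K$,
\begin{equation}\label{eq:decline}
 v(J'\setminus J)\geq(t-h)\,q_{h+1}\geq q_{h+1}+\dots+q_t .
\end{equation}

Consider any outcome $(I,J')$ with $t$ trades. The set $I$ has at most $k_1+\dots+k_b$ members in the first $b$ blocks. So the $\ell$-th highest price of a member of $I$ is at most $q_\ell$, and
\[ v(I)\leq\sum_b\sum_{i\in B_b}(v_i-p_b)^+ +q_1+\dots+q_t . \]
Subtract $v(J')$, using \eqref{eq:decline} if $t>h$. The gain is then at most the double sum plus $q_1+\dots+q_h$. Taking expectations over the buyers gives
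\begin{equation}\label{eq:opt1}
 \OPT(\omega)\leq v(S)+\sum_b(\sigma_b+f_bp_b).
\end{equation}
Next, $\M_S$ has an independent set of size $K$. So \eqref{eq:decline} yields $v(S\setminus J)\geq\sum_{\ell>h}q_\ell$, which is trivially true for $h=K$ as well. In other words,
\begin{equation}\label{eq:opt2}
 0\leq v(S)-\sum_b\bigl(Z_b+(k_b-f_b)p_b\bigr).
\end{equation}
Adding \eqref{eq:opt1} and \eqref{eq:opt2} proves the lemma.
\end{proof}

Fix a block. Let $D=\{i\in B_b:v_i\geq p\}$ be its set of \emph{willing} buyers, and let $d=r(D)$.

\begin{lemma}\label{lem:gain}
For every $\omega$ and every almighty adversary, the expected gain from the trades in block $b$ is at least
\[ \Gamma_b(\omega)=\E_D\Biggl[\sum_{\ell=1}^{\min\{d,f\}}(p-z_\ell)+\one_{d<f}\cdot s\bigl(B_b\setminus\cl(D)\bigr)\Biggr]. \]
\end{lemma}

\begin{proof}
We split the gain of each trade at the price $p$.

\emph{Sellers.} The set $A_b$ is built greedily from $D$ with capacity $f$. In every order it ends with exactly $\min\{d,f\}$ members. The sellers' part of the gain is therefore the first sum.

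\emph{Buyers.} Let $\mathcal E_i$ be the event that $i\notin\cl(D\setminus\{i\})$ and $r(D\setminus\{i\})<f$. The buyers of the block served before $i$ form an independent subset of $D\setminus\{i\}$. So on $\mathcal E_i$, buyer $i$ receives an offer in every order. The event $\mathcal E_i$ is independent of $v_i$, and it occurs whenever $i\notin\cl(D)$ and $d<f$. The expected surplus of $i$ is thus at least $s_i\cdot\Pr[i\notin\cl(D),\,d<f]$. Summing over $i\in B_b$ gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ic}--\ref{lem:gain}, it suffices to prove for each block that
\begin{equation}\label{eq:goal}
 \E[\Gamma_b(\omega)]\geq\tfrac12\E[\Lambda_b].
\end{equation}
The set $D$ is independent of $\omega$. We fix $D$ and average over $\omega$.

The sellers' term of $\Gamma_b$ has expectation $\sum_{\ell\leq d}(\pi_\ell p-c_\ell)$. If $d<k$, subtract the inequality \eqref{eq:bal} for $\cl(D)$ from the equality for $B_b$. This shows that the buyers' term has expectation
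\[ \pi_{d+1}\,s\bigl(B_b\setminus\cl(D)\bigr)\geq\pi_{d+1}\sum_{\ell=d+1}^k(p-c_\ell)\geq\sum_{\ell=d+1}^k\pi_\ell(p-c_\ell)\geq\sum_{\ell=d+1}^k(\pi_\ell p-c_\ell). \]
Whatever $D$ is, the two terms add up to at least $\sum_{\ell=1}^k(\pi_\ell p-c_\ell)$. On the other hand, $\E[f]=\sum_\ell\pi_\ell$ and $\E[Z_b]=\sum_\ell c_\ell$, so the equality in \eqref{eq:bal} gives
\[ \E[\Lambda_b]=\sum_{\ell=1}^k\bigl((p-c_\ell)+(2\pi_\ell-1)p-c_\ell\bigr)=2\sum_{\ell=1}^k(\pi_\ell p-c_\ell). \]
This proves \eqref{eq:goal}.
\end{proof}

\subsection*{Upper Bound on the Approximation Guarantee}

As observed in \cite{BK}, the classical prophet instance applies. Take one seller of value $0$, a first buyer of value $1$, and a second buyer whose value is $1/\epsilon$ with probability $\epsilon$ and $0$ otherwise. The expected optimum is $2-\epsilon$. Any online rule obtains at most $1$, even if it is randomized and ignores incentives and the budget. So the ratio $1/2$ cannot be improved.

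\section{Matroid Double Auctions without a Prior on the Sellers}\label{sec:free}

Now the mechanism knows only the two matroids and the buyers' distributions. The sellers come in an unknown order with arbitrary values, and a seller's only offer is made when she arrives.

\subsection*{The Mechanism}

We run the sellers' phase of Algorithm~\ref{alg:main} with the price plan described below. Afterwards, each block with $f\geq1$ filled slots draws a random \emph{policy} for serving its buyers at the price $p$.

A policy consists of a decomposition of $\M_b$ into \emph{parts}, integer capacities for the parts that sum to $f$, and a rule for each buyer. The rule declares her willing either if $v_i\geq p$, or if $v_i>p$, or never. An arriving willing buyer is served if her part has capacity left and the served buyers of that part stay independent in its minor. The $f$ items of the block are sold in a uniformly random order, drawn independently of everything else. Lemma~\ref{lem:mix} specifies the distribution of the policy.

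\subsection*{The Pricing}

For a price $p$, write $x_i^-=\Pr[v_i>p]$, $x_i^+=\Pr[v_i\geq p]$ and $s_i=s_i(p)$. Suppose that the earlier blocks are fixed and that $\R=\M/B_{<b}$ is nonempty and loopless. Call $p\geq0$ \emph{admissible} for $\R$ if
\[ x^-(T)\leq r_\R(T)\quad\text{and}\quad s(T)\leq p\,r_\R(T)\qquad\text{for all }T. \]
Large prices are admissible, and the left-hand sides are nonincreasing and right-continuous in $p$. So there is a least admissible price, which we take as $p=p_b$. We build $B_b$ by repeating the following round, starting from $\R'=\R$.
\begin{enumerate}
\item Let $F$ be an inclusion-maximal maximizer of $s(T)-p\,r_{\R'}(T)$.
\item Let $G$ be an inclusion-maximal maximizer of $x^+(T)-r_{\R'/F}(T)$.
\item If $F\cup G=\emptyset$, stop. Otherwise add the \emph{piece} $F\cup G$ to $B_b$ and contract it in $\R'$.
\end{enumerate}

\begin{lemma}\label{lem:plan}
This construction yields a price plan with $\sigma_b\leq k_bp_b$ for all $b$. Every piece $E=F\cup G$ satisfies the following, with ranks taken in its minor $\R'|E$:
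\begin{enumerate}
\item[(a)] $x^-(L)\leq r(L)$ for all $L\subseteq E$;
\item[(b)] $s(F\setminus L)\geq p\,\bigl(r(F)-r(F\cap L)\bigr)$ for all $L\subseteq E$;
\item[(c)] $x^+(E\setminus L)\geq r(E)-r(L)$ for all $L$ with $F\subseteq L\subseteq E$.
\end{enumerate}
The minor of every piece is loopless.
\end{lemma}

\begin{proof}
A round stops only if $s(T)<p\,r_{\R'}(T)$ and $x^+(T)<r_{\R'}(T)$ for all nonempty $T$. Suppose this happened in the first round. Then $p>0$, and slightly smaller prices would be admissible, because $\Pr[v_i>p']\to x_i^+$ as $p'\uparrow p$. So $B_b$ is nonempty. When the rounds do stop, the same inequalities show that $p_b$ is admissible for $\R/B_b$. Hence $p_{b+1}\leq p_b$. Admissibility for $\R$ gives $\sigma_b\leq k_bp_b$.

After a piece is contracted, the maximality of $G$ gives $x^+(T)<r_{\R'}(T)$ for all nonempty $T$. Thus $\R'$ stays loopless, and (a) holds for the next piece. For the first piece, (a) is part of admissibility. Finally, (b) compares the maximizer $F$ with $F\cap L$, and (c) compares the maximizer $G$ with $L\setminus F$.
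\end{proof}

\subsection*{Properties of Our Mechanism}

\begin{theorem}\label{thm:free}
The mechanism of this section is DSBB, DSIC and IR. For every supply sequence $\omega$ and every adaptive adversary, its expected welfare is at least $\frac12\OPT(\omega)$.

If the matroids are given by independence oracles and the buyers' distributions by finite lists of rationals, the guarantee $(\frac12-\epsilon)\OPT(\omega)$ is achieved in time polynomial in the input size and $1/\epsilon$. The three properties above still hold exactly.
\end{theorem}

Fix a block and $f\geq1$. Under a policy $\Pi$, the number of sales in a part is the minimum of its capacity and the rank of its willing buyers. In particular it does not depend on the order. Let $a(\Pi)$ be the expected number of sales in the block. Let $w(\Pi)$ be the infimum, over adaptive adversaries, of the expected total value of its served buyers. Put
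\[ W=\frac f2\Bigl(p+\frac{\sigma_b}{k}\Bigr). \]
The key step, proved in Appendix~\ref{app:policy}, handles the case in which each sale has a known cost $\lambda$.

\begin{lemma}\label{lem:policy}
For every $\lambda\in[0,p]$ there is a policy $\Pi$ with $w(\Pi)-\lambda a(\Pi)\geq W-\lambda f/2$.
\end{lemma}

\begin{lemma}\label{lem:mix}
There is a distribution over policies such that $\E[w(\Pi)-\lambda a(\Pi)]\geq W-\lambda f/2$ for all $\lambda\in[0,p]$ simultaneously.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which we choose a policy, the opponent chooses $\lambda\in\{0,p\}$, and our payoff is $w(\Pi)-\lambda a(\Pi)-W+\lambda f/2$. The payoff is affine in $\lambda$, so the opponent's mixed strategies correspond to the points of $[0,p]$. By Lemma~\ref{lem:policy}, we have a reply with nonnegative payoff to each of them. The minimax theorem gives the distribution.
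\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The proof of Lemma~\ref{lem:ic} applies for every outcome of the coins.

Fix $\omega$ and a block with $f\geq1$. The number of sales is independent of the random order of the items. So the expected total value of the sellers who trade is $\lambda\,\E[a(\Pi)]$, where $\lambda=Z_b/f\in[0,p]$. By Lemma~\ref{lem:mix}, the expected gain of the block is at least
\begin{equation}\label{eq:free}
 W-\frac{Z_b}2=\frac{\Lambda_b}2+\frac{k-f}{2}\Bigl(p-\frac{\sigma_b}k\Bigr)\geq\frac{\Lambda_b}2 ,
\end{equation}
where the inequality is from Lemma~\ref{lem:plan}. If $f=0$, the gain is zero and $\Lambda_b=\sigma_b-kp\leq0$. Lemma~\ref{lem:opt} now gives the ratio $1/2$. The running time is treated in Appendix~\ref{app:time}.
\end{proof}

The prices above are deterministic. If they may be random, the buyers' order can again be left to the almighty adversary. The proof is in Appendix~\ref{app:both}.

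\begin{theorem}\label{thm:both}
There is a randomized DSBB, DSIC and IR mechanism that depends only on the matroids and the buyers' distributions and makes at most one offer to each agent, with the following guarantee. For every fixed supply sequence $\omega$ and every almighty adversary, its expected welfare is at least $\frac12\OPT(\omega)$.
\end{theorem}

\section{Conclusion and Open Problems}\label{sec:concl}

With adversarially ordered buyers, the optimal ratio for strongly budget-balanced matroid double auctions is $1/2$. This is the same ratio that an auctioneer who owns the items can guarantee, and it requires no prior on the sellers.

We do not know whether the prices of Theorems~\ref{thm:main} and~\ref{thm:both} can be computed in polynomial time. It is also open whether strong budget-balance costs nothing for knapsack constraints or intersections of matroids. There an item cannot be assigned to a price level before its buyer is known, so slots do not apply directly. Finally, our upper bound says nothing about buyers who arrive in random order.

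\appendix

\section{Appendix: A Policy for a Known Cost}\label{app:policy}

\begin{proof}[Proof of Lemma~\ref{lem:policy}]
Let $y=p-\lambda\in[0,p]$. For $t\geq0$ define
\[ \varphi_i(t)=\max\bigl\{0,\ s_i+x_i^-(y-t),\ s_i+x_i^+(y-t)\bigr\}. \]
The three entries are the values of $\E[(v_i-\lambda-t)\one_{i\text{ willing}}]$ under the three possible rules. The function $\varphi_i$ is continuous, nonnegative and nonincreasing.

\medskip\noindent\textbf{Thresholds.} Fix a piece $E=F\cup G$ with its minor $\mathcal N$. Apply the construction in the proof of Lemma~\ref{lem:exist} to $\mathcal N$, with $\varphi_i$ in place of $s_i$ and with $C_d=0$. (This case is the one-sided construction of \cite{KP,ABHM}.) It yields a decomposition into parts $E_1,E_2,\dots$ of ranks $\kappa_1,\kappa_2,\dots$, and thresholds $t_1\geq t_2\geq\dots\geq0$. Each $\mathcal N/E_{<u}$ is loopless, and
\begin{equation}\label{eq:inner}
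 \sum_{i\in T}\varphi_i(t_u)\leq t_u\,r_{\mathcal N/E_{<u}}(T)\quad\text{for all }T\subseteq E\setminus E_{<u},\quad\text{with equality for }T=E_u .
\end{equation}
Write $t(i)$ for the threshold of the part containing $i$, and let $\Theta=\sum_u\kappa_ut_u$. We show that
\begin{equation}\label{eq:theta}
 2\Theta\geq s(E)+y\,r(E).
\end{equation}

First, $t(i)\geq y$ for all $i\in F$. Otherwise let $u$ be the first index with $t_u<y$, and put $L=E_{<u}$ and $T=F\setminus L\neq\emptyset$. We have $\varphi_i(t_u)\geq s_i$. So Lemma~\ref{lem:plan}(b) and submodularity give
\[ \sum_{i\in T}\varphi_i(t_u)\geq p\,\bigl(r(F)-r(F\cap L)\bigr)\geq p\,r_{\mathcal N/L}(T)>t_u\,r_{\mathcal N/L}(T), \]
which contradicts \eqref{eq:inner}.

Now let $L_\tau=\{i\in E:t(i)>\tau\}$. Then $\Theta=\int_0^\infty r(L_\tau)\,d\tau$, and $F\subseteq L_\tau$ for $\tau<y$. Using the equalities in \eqref{eq:inner}, and then Lemma~\ref{lem:plan}(c) and (a), we get
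\begin{align*}
 \Theta=\sum_{i\in E}\varphi_i(t(i))
 &\geq s(E)+\sum_{i\in E} x_i^+\,(y-t(i))^+-\sum_{i\in E} x_i^-\,(t(i)-y)^+\\
 &=s(E)+\int_0^y x^+(E\setminus L_\tau)\,d\tau-\int_y^\infty x^-(L_\tau)\,d\tau\\
 &\geq s(E)+\int_0^y\bigl(r(E)-r(L_\tau)\bigr)\,d\tau-\int_y^\infty r(L_\tau)\,d\tau\\
 &=s(E)+y\,r(E)-\Theta .
\end{align*}
This is \eqref{eq:theta}.

\medskip\noindent\textbf{The policy.} Concatenate the decompositions of all pieces of the block. The result is a decomposition of $\M_b$, and \eqref{eq:theta} shows that $\sum_u\kappa_ut_u\geq(\sigma_b+yk)/2$, where $u$ now ranges over all parts. Choose integer capacities $g_u\leq\kappa_u$ with sum $f$, filling the parts in order of decreasing threshold. Then
\begin{equation}\label{eq:cap}
 \sum_ug_ut_u\geq\frac fk\cdot\frac{\sigma_b+yk}{2}=W-\frac{\lambda f}2 .
\end{equation}
Give each buyer $i$ a rule that attains the maximum in $\varphi_i(t(i))$.

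\medskip\noindent\textbf{Base value and surplus.} For a buyer who is willing with positive probability, let $\mu_i=\E[v_i\mid i\text{ willing}]$. Against an adaptive adversary, the run up to the arrival of $i$ does not depend on $v_i$. Replacing each served $v_i$ by $\mu_i$ therefore leaves the expected total value unchanged.

Consider a part $E_u$ with threshold $t$, rank $\kappa$ and capacity $g$. Let $D$ be its set of willing buyers and $d$ the rank of $D$ in its minor. Split each served buyer's $\mu_i-\lambda$ into the base value $t$ and the surplus
\[ \mu_i-\lambda-t=\frac{\varphi_i(t)}{\Pr[i\in D]}\geq0 . \]
As in Lemma~\ref{lem:gain}, there are $\min\{d,g\}$ sales, and $i$ is served with probability at least $\Pr[i\in D]\cdot\Pr[i\notin\cl(D),\,d<g]$. So the expected sum of $v_i-\lambda$ over the served buyers of the part is at least
\[ \E\Biggl[t\min\{d,g\}+\one_{d<g}\sum_{i\in E_u\setminus\cl(D)}\varphi_i(t)\Biggr]\geq\E\bigl[t\min\{d,g\}+\one_{d<g}\,t(\kappa-d)\bigr]\geq tg , \]
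where the first inequality uses \eqref{eq:inner}. Summing over the parts and applying \eqref{eq:cap} completes the proof.
\end{proof}

\section{Appendix: Running Time}\label{app:time}

We prove the second part of Theorem~\ref{thm:free}. We use that a rational submodular function can be minimized in polynomial time, and hence that its inclusion-maximal minimizer can be found in polynomial time \cite{GLS}.

\medskip\noindent\textbf{Prices and policies.} The sets $F$, $G$ and $E_u$ are such minimizers. Admissibility of a given price, and the inequalities \eqref{eq:inner} for a given threshold, are also tested by submodular minimization. Each price or threshold is the least number that passes its test, and the tests are monotone. The functions $s_i$ and $\varphi_i$ are piecewise linear. So this least number is zero, or a support point, or the root of a linear equation $\alpha(T)-\beta(T)\,t=t\,r(T)$, where $\alpha_i-\beta_it$ is a linear piece of $s_i$ or $\varphi_i$. For $\lambda$ of polynomial bit length, it is thus a rational of polynomial bit length, and binary search finds it exactly. The price plan and the policy of Lemma~\ref{lem:policy} are therefore computable in polynomial time.

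\medskip\noindent\textbf{The distribution over policies.} Let $\delta\leq1/4$ with $1/\delta$ an integer. For $h=0,\dots,1/\delta$, let $\Pi_h$ be the policy for $\lambda_h=h\delta p$, and let $a_h=a(\Pi_h)\in[0,f]$. For every $\lambda\in[0,p]$, Lemma~\ref{lem:policy} gives
\[ w(\Pi_h)-\lambda a_h\geq W-\lambda f/2+\gamma_h(\lambda),\qquad\text{where }\gamma_h(\lambda)=(\lambda_h-\lambda)(a_h-f/2). \]
For each $\lambda$, the nearest grid point has $\gamma_h(\lambda)\geq-\delta pf/2$. So the game with payoffs $\gamma_h(\lambda)$, $\lambda\in\{0,p\}$, has at least this value.

Estimate each $a_h$ from $O(\delta^{-4})$ simulated profiles, so that the largest error $\eta$ satisfies $\E[\eta]\leq\delta f/4$. Solve the estimated game by linear programming. The resulting distribution has true payoff at least $-\delta pf/2-2p\eta$ for every $\lambda\in[0,p]$. In expectation, the bound \eqref{eq:free} thus loses at most $\delta pf$.

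Let $P=\sum_bf_bp_b$, and let $\ALG$ be the expected welfare. We obtain $\ALG\geq\frac12\OPT(\omega)-\delta P$. Since $W\geq fp/2$ and $v(S)\geq\sum_bZ_b$, we also have $\ALG\geq(\frac12-\delta)P\geq P/4$. Together these give
\[ \ALG\geq\frac{\OPT(\omega)}{2(1+4\delta)}\geq\Bigl(\frac12-2\delta\Bigr)\OPT(\omega). \]
It remains to take $\delta\leq\epsilon/2$. The incentive and budget properties hold for any choice of policies, so the estimates do not affect them. \qed

\section{Appendix: Unknown Sellers and the Almighty Adversary}\label{app:both}

Theorem~\ref{thm:main} holds for every distribution of $\omega$, however correlated. This allows a minimax argument. Some care is needed with ties and with unbounded prices.

\begin{proof}[Proof of Theorem~\ref{thm:both}]
An \emph{extended plan} $\xi$ is a price plan with prices in $[0,\infty]$, together with numbers $x_i$ such that $\Pr[v_i>p_b]\leq x_i\leq\Pr[v_i\geq p_b]$ for $i\in B_b$. We run Algorithm~\ref{alg:main} and break the buyers' ties by independent coins, so that $i$ is willing with probability $x_i$. A block of price $\infty$ recruits sellers but never trades. Lemmas~\ref{lem:ic} and~\ref{lem:gain} remain valid, with $\Gamma_b=0$ for such a block. The set $X$ of extended plans is a compact metric space: there are finitely many decompositions, $\Pr[v_i>p]$ is lower semicontinuous in $p$, and $\Pr[v_i\geq p]$ is upper semicontinuous.

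Let $\Gamma(\xi,\omega)=\sum_b\Gamma_b(\omega)$ and
\[ \Phi(\xi,\omega)=v(S)+\Gamma(\xi,\omega)-\tfrac12\OPT(\omega). \]
By Lemma~\ref{lem:gain}, it suffices to find a distribution $\rho$ on $X$ with $\E_{\xi\sim\rho}[\Phi(\xi,\omega)]\geq0$ for all $\omega$.

\medskip\noindent\textbf{Continuity.} Since $\Gamma_b$ is a lower bound on the gain of block $b$,
\begin{equation}\label{eq:bounded}
 0\leq\Gamma_b(\omega)\leq\sum_{i\in B_b}\E[v_i\one_{v_i\geq p_b}]\leq\E[v(B_b)] .
\end{equation}
Suppose that no price of $\xi$ equals a positive seller value in $\omega$. Then the sellers' phase is the same for all plans near $\xi$. The law of $D$ is continuous in $x$, and $s_i$ is continuous in the price. By \eqref{eq:bounded}, $\Gamma_b\to0$ as $p_b\to\infty$. So $\Gamma(\cdot,\omega)$ is continuous at $\xi$.

Let $\mathcal Q$ be the convex set of distributions of $\omega$ with bounded support under which no seller's value has an atom in $(0,\infty)$. For $\nu\in\mathcal Q$, bounded convergence shows that $\Phi(\xi,\nu)=\E_{\omega\sim\nu}[\Phi(\xi,\omega)]$ is continuous on $X$.

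\medskip\noindent\textbf{Separation.} For every $\nu\in\mathcal Q$, a plan $\xi$ that is balanced for $\nu$ has $\Phi(\xi,\nu)\geq0$, by Lemma~\ref{lem:opt} and \eqref{eq:goal}. Take $\nu_1,\dots,\nu_n\in\mathcal Q$. The convex hull of the vectors $(\Phi(\xi,\nu_1),\dots,\Phi(\xi,\nu_n))$, $\xi\in X$, is compact. If it missed the nonnegative orthant, a separating hyperplane would give a mixture $\nu\in\mathcal Q$ of the $\nu_j$ with $\Phi(\xi,\nu)<0$ for all $\xi$, which is impossible. Hence the weakly closed sets $\{\rho:\E_{\xi\sim\rho}[\Phi(\xi,\nu)]\geq0\}$, $\nu\in\mathcal Q$, have the finite intersection property. The distributions on $X$ form a weakly compact set, so one $\rho$ lies in all of them.

\medskip\noindent\textbf{A fixed sequence.} Fix $\omega$, and let $\theta\omega$ be the same sequence with all values multiplied by $\theta$. If $\theta$ is uniform on $[1-\delta,1]$, the law of $\theta\omega$ lies in $\mathcal Q$. Hence $\E_{\xi\sim\rho}\E_\theta[\Phi(\xi,\theta\omega)]\geq0$. Sellers accept at equality, so for each $\xi$ their answers under $\theta\omega$ and under $\omega$ agree once $\theta\leq1$ is close enough to $1$. Also $\OPT$ is continuous in the sellers' values. Thus $\Phi(\xi,\theta\omega)\to\Phi(\xi,\omega)$ as $\theta\uparrow1$. Letting $\delta\to0$ and using \eqref{eq:bounded} for bounded convergence, we obtain $\E_{\xi\sim\rho}[\Phi(\xi,\omega)]\geq0$.
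\end{proof}

\end{document}
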